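\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{\textbf{Counting Small Eigenvalues and Non-tempered Representations of Geometrically Finite Quotients}}
\author{Claude}
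\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For geometrically finite quotients of a rank one symmetric space, we bound the number of Laplace eigenvalues in the whole closed critical interval linearly in the size of the convex core. This order is optimal. The same bound holds for the non-tempered representations in $L^2(\Gamma\backslash G)$ containing any given $K$-type. The result for functions extends to pinched negative curvature, where we also show that infinitely many eigenvalues can lie outside the spectrum of the universal cover.
\end{abstract}

\section{Introduction}

Let $X$ be a complete simply connected Riemannian manifold of dimension $n\geq2$ with sectional curvature in $[-\kappa^2,-1]$. Let $\Gamma$ be a non-elementary discrete group of isometries, possibly with torsion, and put $M=\Gamma\backslash X$. We take the Laplace operator $\Delta$ to be non-positive and write $-\lambda_0(X)$ for the top of its spectrum on $X$. Let $2\ell$ be the infimum of $\Delta b$ over all points of $X$ and all Busemann functions $b$. Then $\ell\geq (n-1)/2$ and $\ell^2\leq\lambda_0(X)$. If $X$ is a rank one symmetric space, then $2\ell$ is its volume entropy and $\ell^2=\lambda_0(X)$.

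Suppose that $M$ is geometrically finite. Lax and Phillips \cite{LP} proved that the spectrum in the critical interval $(-\ell^2,0]$ is finite when $X$ is real hyperbolic, and Li \cite{Li} extended this to all rank one symmetric spaces. Quantitative bounds for manifolds of finite volume go back to Buser, Colbois and Dodziuk \cite{BCD}; see \cite{BP3} for recent ones. In infinite volume, the known general bounds stop short of the endpoint. Let $C_1(M)$ be the $1$-neighbourhood of the convex core. Improving an exponential estimate of Hamenst\"adt \cite{Ha}, Ballmann and Polymerakis \cite{BP2} showed that a manifold $M$ has at most $C(n,\kappa,\chi)\vol C_1(M)$ eigenvalues in $[-\lambda_0(X)+\chi,0]$, for each $\chi>0$. They point out that Li's argument does not seem to bound the number of all small eigenvalues. Our first result gives such a bound.

Fix $\varepsilon=\varepsilon(n,\kappa)\leq 1$ below the Margulis constant, and let $\Gamma_\varepsilon(x)$ be the group generated by the $\gamma\in\Gamma$ with $d(x,\gamma x)<\varepsilon$. Let $W\subset X$ be the closed convex hull of the limit set, and let
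\[
T=\{x\in W:\ \Gamma_\varepsilon(x)\text{ is finite}\}
\]
be its thick part. We denote by $\PP(\Gamma)$ the largest number of points of $\Gamma\backslash T$ with mutual distances at least $1$. It is finite exactly when $\Gamma$ is geometrically finite \cite{Bo}. The balls of radius $\varepsilon/2$ around such points are disjoint, and each is covered at most $q$ times by a ball of $X$, where $q$ is the largest order of a finite subgroup of $\Gamma$. Hence
\begin{equation}\label{eq:vol}
\PP(\Gamma)\leq C(n,\kappa)\,q\,\vol C_1(M).
\end{equation}

\begin{thm}\label{thm:main}
Let $M=\Gamma\backslash X$ be geometrically finite. The spectral projection of $\Delta$ for the closed interval $[-\ell^2,0]$ has rank at most $C(n,\kappa)\,\PP(\Gamma)$. In particular, a geometrically finite manifold has at most $C(n,\kappa)\vol C_1(M)$ eigenvalues in $[-\ell^2,0]$, counted with multiplicity.
\end{thm}

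For $X=G/K$, the eigenvalues in the critical interval correspond to the spherical non-tempered representations in $L^2(\Gamma\backslash G)$. We can drop the word ``spherical''.

\begin{thm}\label{thm:rep}
Let $G$ be a connected linear simple Lie group of real rank one, with maximal compact subgroup $K$. For every non-elementary geometrically finite $\Gamma<G$ there is a decomposition
\[
L^2(\Gamma\backslash G)=L^2_{\mathrm{temp}}\oplus\bigoplus_{\pi}m_\Gamma(\pi)\,\pi ,
\]
where $L^2_{\mathrm{temp}}$ is tempered and $\pi$ runs over non-tempered irreducible unitary representations. For every $\tau\in\widehat K$,
\[
\sum_\pi m_\Gamma(\pi)\dim\Hom_K(\tau,\pi)\leq C(G,\tau)\,\PP(\Gamma).
\]
\end{thm}

Finiteness for each $K$-type is classical for lattices. For convex cocompact groups it is due to Bunke and Olbrich \cite{BO}, with a restriction on the critical exponent in the Cayley case. For general geometrically finite groups, the essential spectrum on homogeneous bundles was studied in \cite{BP1}, and a strong spectral gap for real hyperbolic spaces was proved in \cite{KKS}. To our knowledge, even the discreteness in Theorem \ref{thm:rep} is new in this generality.

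In variable curvature, \cite{BP2} suggests asking whether $\ell^2$ can be replaced by $\lambda_0(X)$ in Theorem \ref{thm:main}. For surfaces it can \cite{BMM}. In general, not even finiteness survives.

\begin{thm}\label{thm:counter}
For every $n\geq4$ there is a convex cocompact $n$-manifold $M=\Gamma\backslash X$ of pinched negative curvature with infinitely many eigenvalues in $(-\lambda_0(X),0]$.
\end{thm}

\begin{rem}
1. If $X$ is symmetric and $M$ has infinite volume, the essential spectrum is $(-\infty,-\ell^2]$ (see \cite{Li}), so the interval in Theorem \ref{thm:main} cannot be enlarged. The linear order is optimal for every rank one symmetric space, and the factor $q$ in the resulting volume bound is needed in general (Section \ref{sec:linear}).

2. Tempered representations contribute only to the spectrum already present on $X$. So Theorem \ref{thm:rep} bounds by $C\,\PP(\Gamma)$ the total multiplicity of the spectrum on $M$ that lies outside the spectrum on $X$, for the Casimir operator of any homogeneous bundle. This applies, for instance, to the Hodge Laplacian in every degree.

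3. The $K$-type has to be fixed. For $n\geq4$ there are cocompact lattices in $SO_o(n,1)$ with $H^1(\Gamma,F)\neq0$ for infinitely many irreducible finite-dimensional $G$-modules $F$ \cite{Mi2}. By Matsushima's formula, and since tempered representations have no cohomology in degree one there \cite{BW}, infinitely many non-tempered representations then occur.

4. We do not decide whether Theorem \ref{thm:counter} holds for $n=3$, and we do not estimate the growth of $C(G,\tau)$ in $\tau$.
\end{rem}

Our proof uses two known ideas. One is to localize with a partition of unity pulled back from the convex core and to treat the thin parts by amenability \cite{BP1,BP2}. The other is to absorb the localization error by an inequality with an exponential weight \cite{LP,Li}. The new ingredients are a weighted inequality on $X$ itself, with a $\Gamma$-invariant weight and universal constants (Lemma \ref{lem:hardy}), and a comparison of the Casimir operator with the scalar energy form (Proposition \ref{prop:casimir}).

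\section{Estimates on Hadamard manifolds}

Test functions and sections are Lipschitz with compact support. For $\Pi\leq\Gamma$, a section on $\Pi\backslash X$ means a $\Pi$-invariant section on $X$. For an invariant function $u$ we set $\int_{\Pi\backslash X}u=\int_X\zeta u$, where $\sum_{\gamma\in\Pi}\zeta\circ\gamma=1$. With these conventions $\Gamma$ may act on $X$ with a finite kernel, as can happen in Theorem \ref{thm:rep}.

\subsection{The energy form}

For $g:X\to\C^m$ put
\[
E(g)=\int_X\big(|\dd g|^2-\ell^2|g|^2\big).
\]
The following is a form of Barta's trick. Recall that Busemann functions are $C^2$.

\begin{lem}\label{lem:barta}
Let $b$ be a Busemann function and $\eta\leq\ell$ a Lipschitz function. Then
\[
E(g)\geq\int_X|\dd g+(\ell-\eta)\,\dd b\otimes g|^2-\int_X\big(\langle\nabla b,\nabla\eta\rangle+\eta^2\big)|g|^2,
\]
with equality if $\Delta b=2\ell$.
\end{lem}
\begin{proof}
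For a locally Lipschitz vector field $Y$, integration by parts gives
\[
\int|\dd g|^2=\int|\dd g+Y^\flat\otimes g|^2+\int(\operatorname{div}Y-|Y|^2)|g|^2.
\]
For $Y=(\ell-\eta)\nabla b$ we have
$\operatorname{div}Y-|Y|^2-\ell^2=(\ell-\eta)(\Delta b-2\ell)-\langle\nabla b,\nabla\eta\rangle-\eta^2$.
\end{proof}

We treat functions and bundles together.

\begin{defi}\label{def:adm}
Let $\nabla=\dd+\mathcal A$ be a smooth metric connection on $X\times\C^m$ with $|\mathcal A|\leq L$, and let $V$ be a smooth bounded Hermitian potential. The operator $H=\nabla^*\nabla+V$ is admissible if, for some $0<c_0\leq1$ and all test sections $g$ on $X$,
\[
Q(g):=\int_X\big(|\nabla g|^2+\langle Vg,g\rangle\big)\geq c_0E(g).
\]
\end{defi}

We assume that $\Gamma$ acts on the bundle preserving the metric, $\nabla$ and $V$. It need not preserve the trivialization. We write $Q_\Gamma$ for the corresponding form on $M$, and also $H$ for its self-adjoint operator. Until the end of Section \ref{sec:geom}, constants depend only on $n,\kappa,L,c_0$ unless indicated.

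\subsection{Localization}

Consider a density $\ee(f)=a|\nabla f|^2+\langle V'f,f\rangle$, where $a$ and $V'$ are bounded, measurable and $\Gamma$-invariant, and $0\leq a\leq1$. Put $\FF_\Pi(f)=\int_{\Pi\backslash X}\ee(f)$, and write $\FF$ when $\Pi$ is trivial. If $(\chi_i)$ is a locally finite family of real Lipschitz functions with $\sum\chi_i^2=1$, then $\sum\chi_i\nabla\chi_i=0$. This gives the IMS formula
\begin{equation}\label{eq:ims}
\sum_i\ee(\chi_if)=\ee(f)+a|f|^2\sum_i|\nabla\chi_i|^2\qquad\text{almost everywhere.}
\end{equation}
The next lemma is Brooks' argument \cite{Br}.

\begin{lem}\label{lem:amen}
If $\FF\geq0$ and $\Pi\leq\Gamma$ is amenable, then $\FF_\Pi\geq0$.
\end{lem}
\begin{proof}
Let $f$ be a test section on $\Pi\backslash X$, so that $\supp f=\Pi K_0$ with $K_0$ compact. Choose $\zeta\in C_c^\infty(X)$ with $\sum_{\gamma\in\Pi}(\zeta\circ\gamma)^2=1$ near $\supp f$. For a finite set $\Phi\subset\Pi$ put
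\[
\zeta_\Phi=\Big(|\Phi|^{-1}\sum_{\gamma\in\Phi}(\zeta\circ\gamma)^2\Big)^{1/2}.
\]
The squares of the translates of $\zeta_\Phi$ also sum to $1$ near $\supp f$, and $|\nabla\zeta_\Phi|^2\leq C_\zeta/|\Phi|$. Let $S$ be the finite set of $\gamma\in\Pi$ such that $\gamma K_0$ meets $\supp\zeta$. The function $\zeta_\Phi\circ\gamma$ is constant near $K_0$ if $\Phi\gamma$ contains $S$ or is disjoint from $S$. Along a F{\o}lner sequence this holds for all but $o(|\Phi|)$ elements $\gamma$. By \eqref{eq:ims}, $0\leq\FF(\zeta_\Phi f)=\FF_\Pi(f)+o(1)$.
\end{proof}

\section{Counting the spectrum}

\begin{thm}\label{thm:general}
Let $H$ be admissible and $\Gamma$ geometrically finite. The spectral projection of $H$ on $M$ for $(-\infty,0]$ has rank at most $Cm\,\PP(\Gamma)$.
\end{thm}

Theorem \ref{thm:main} is the case $H=-\Delta-\ell^2$, in which $Q=E$. We derive Theorem \ref{thm:general} from a uniform version of the inequality that \cite{Li} names after Lax and Phillips. Let $T_R$ be the closed $R$-neighbourhood of $T$ in $X$.

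\begin{prop}[Uniform Lax-Phillips inequality]\label{prop:lp}
There are constants $R,c,C>0$ such that, for every $\Gamma$-invariant measurable function $w:X\to[0,1]$ and every test section $f$ on $M$,
\[
Q_\Gamma(f)\geq c\int_Mw|\nabla f|^2-C\int_M(w+\one_{T_R})|f|^2.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:general} from Proposition \ref{prop:lp}]
Let $p_1,\dots,p_{\PP}\in T$ represent a largest $1$-separated subset of $\Gamma\backslash T$. Put
\[
B_j=B(p_j,R+2),\qquad n_j=\#\{\gamma\in\Gamma:\ d(p_j,\gamma p_j)\leq1\},\qquad
w_0=\sum_j\frac1{n_j}\sum_{\gamma\in\Gamma}\one_{B_j}\circ\gamma .
\]
If $x\in T_R$, then $d(\gamma_0x,p_j)<R+1$ for some $\gamma_0$ and $j$. Hence $\gamma\gamma_0x\in B_j$ for the $n_j$ elements $\gamma$ just counted, and so $w_0\geq\one_{T_R}$.

Next, any ball of radius $R+2$ is covered by a bounded number of sets of diameter less than $1$. Such a set meets at most one orbit $\Gamma p_j$, and contains $\gamma^{-1}p_j$ for at most $n_j$ elements $\gamma$. Thus $w_0\leq C_0$ for a constant $C_0$.

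Apply Proposition \ref{prop:lp} with $w=w_0/C_0$, use $|\nabla f|^2\geq\frac12|\dd f|^2-L^2|f|^2$, and unfold. We get
\begin{equation}\label{eq:balls}
Q_\Gamma(f)\geq c_1\sum_j\frac1{n_j}\int_{B_j}\big(|\dd f|^2-C_1|f|^2\big).
\end{equation}
By density this holds on the whole form domain.

The exponential map at $p_j$ identifies $B_j$ with a Euclidean ball, with a bi-Lipschitz constant depending only on $\kappa$ and $R$. The Neumann spectrum of that ball is discrete. So $H^1(B_j,\C^m)$ has a subspace of codimension at most $Cm$ on which $\int|\dd f|^2\geq(C_1+1)\int|f|^2$. By \eqref{eq:balls}, the form domain has a subspace $\mathcal H_1$ of codimension at most $Cm\PP$ on which
\[
Q_\Gamma(f)\geq c_1\sum_j\frac1{n_j}\int_{B_j}|f|^2.
\]

The spectral subspace $\mathcal H_-$ for $(-\infty,0)$ meets $\mathcal H_1$ trivially, so it has finite dimension. Every $f\in\mathcal H_-\oplus\ker H$ is therefore a finite sum of eigensections. If also $f\in\mathcal H_1$, then $f$ vanishes on $B_1$. Applying polynomials in $H$, we see that each eigencomponent of $f$ vanishes on $B_1$, hence everywhere by unique continuation. Thus $\dim(\mathcal H_-\oplus\ker H)\leq Cm\PP$.
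\end{proof}

\section{The geometry of the convex core}\label{sec:geom}

In this section we prove Proposition \ref{prop:lp}.

\subsection{The thin part}

We use the following facts from \cite[Sections 3 and 4]{Bo}. The groups $\Gamma_\varepsilon(x)$ are elementary. A discrete group that preserves a non-empty finite subset of $\partial X$ is elementary. An infinite elementary group is virtually nilpotent, and its limit set consists of one or two points and equals that of each infinite subgroup.

\begin{lem}\label{lem:thin}
The set $T$ is closed and non-empty. The stabilizer $\Gamma_O$ of every connected component $O$ of $W\setminus T$ is amenable.
\end{lem}
\begin{proof}
Let $y\in W\setminus T$. For $y'\in W$ near $y$ we have $\Gamma_\varepsilon(y')\supset\Gamma_\varepsilon(y)$. So $y'\notin T$, and the two groups have the same limit set. This finite set is therefore constant along $O$ and is preserved by $\Gamma_O$, which is thus elementary. If $T$ were empty, we could take $O=W$, and $\Gamma$ would be elementary.
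\end{proof}

\subsection{A Hardy inequality with invariant weight}

Let $\rho:X\to W$ be the nearest point retraction. Put
\[
t(x)=d(x,W),\qquad s(x)=d(\rho(x),T),\qquad\Omega=\{s\leq1\}.
\]
By Rauch comparison, the local Lipschitz constant of $\rho$ at $x$ is at most $1/\cosh t(x)\leq2e^{-t(x)}$.

Fix a limit point $\xi$ of $\Gamma$ and a Busemann function $b$ that decreases towards $\xi$. For $x\notin W$, the ray from $\rho(x)$ to $\xi$ lies in $W$. So the triangle $(x,\rho(x),\xi)$ has an angle of at least $\pi/2$ at $\rho(x)$. By comparison with the hyperbolic plane, its angle at $x$ is at most the angle of parallelism. This means that
\begin{equation}\label{eq:angle}
\langle\nabla b,\nabla t\rangle\geq\tanh t\qquad\text{on }X\setminus W.
\end{equation}

\begin{lem}\label{lem:hardy}
For every measurable $w:X\to[0,1]$ and every test section $g$ on $X$,
\[
E(g)\geq\int_X\frac w2|\nabla g|^2+\int_X\Big(\frac18e^{-t}\one_\Omega-4\cdot\one_{T_7}-(L+\ell)^2w\Big)|g|^2.
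\]
\end{lem}
\begin{proof}
Let $\phi(u)=\min(1,\max(0,2-u))$, and define
\[
\omega=\phi(s-4e^{-t}),\qquad\eta=\tfrac12\,\omega e^{-t}.
\]
Then $0\leq\eta\leq\frac12\leq\ell$, and $\omega=1$ on $\Omega$. The term $4e^{-t}$ is there to make $\omega$ monotone along $\nabla b$. Indeed, where $t\geq1$ we have $\tanh t\geq\frac34$, and \eqref{eq:angle} gives
\[
\langle\nabla b,\nabla(s-4e^{-t})\rangle\geq-2e^{-t}+4e^{-t}\tanh t\geq0.
\]
Since $\phi$ is non-increasing, $\langle\nabla b,\nabla\omega\rangle\leq0$ there. Consequently, for $t\geq1$,
\[
-\langle\nabla b,\nabla\eta\rangle-\eta^2\geq\eta\tanh t-\eta^2\geq\tfrac14\eta\geq\tfrac18e^{-t}\one_\Omega.
\]
Where $t<1$ we have $|\nabla\eta|\leq3$, and $\eta$ vanishes unless $s<6$, which implies $x\in T_7$. So almost everywhere on $X$,
\[
-\langle\nabla b,\nabla\eta\rangle-\eta^2\geq\tfrac18e^{-t}\one_\Omega-4\cdot\one_{T_7}.
\]
Now apply Lemma \ref{lem:barta}, together with
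$|\dd g+(\ell-\eta)\dd b\otimes g|^2\geq w\big(\frac12|\nabla g|^2-(L+\ell)^2|g|^2\big)$.
\end{proof}

The function $b$ is not $\Gamma$-invariant, but it has disappeared from the inequality. This is what allows us to pass to the quotient.

\subsection{Descent to the quotient}

\begin{lem}\label{lem:descent}
Let $\ee$ be a density as in \eqref{eq:ims} with $\FF\geq0$. Then every test section $f$ on $M$ satisfies
\[
\FF_\Gamma(f)\geq-C_2\int_Me^{-2t}\one_\Omega|f|^2,\qquad C_2=C_2(n,\kappa).
\]
\end{lem}
\begin{proof}
We first separate the thin parts. Let $\vartheta=\frac\pi2\min(1,\max(0,2s-1))$, and put
\[
\theta_0=\cos\vartheta,\qquad\theta_O=\one_{\rho^{-1}(O)}\sin\vartheta ,
\]
where $O$ runs over the components of $W\setminus T$. A segment joining two components meets $T$. Hence the supports of the $\theta_O$ are at mutual distance at least $1$, and these functions are Lipschitz. Moreover
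\[
\theta_0^2+\sum_O\theta_O^2=1,\qquad|\nabla\theta_0|^2+\sum_O|\nabla\theta_O|^2=|\nabla\vartheta|^2\leq4\pi^2e^{-2t}\one_\Omega.
\]
Each $\theta_Of$ has compact support modulo $\Gamma_O$. Integrating \eqref{eq:ims} over $M$ and unfolding gives
\[
\FF_\Gamma(f)\geq\FF_\Gamma(\theta_0f)+\sum_{O\bmod\Gamma}\FF_{\Gamma_O}(\theta_Of)-4\pi^2\int_Me^{-2t}\one_\Omega|f|^2.
\]
The terms of the sum are non-negative, by Lemmas \ref{lem:amen} and \ref{lem:thin}.

The section $f_0=\theta_0f$ is supported in $\Omega$. We localize it with a continuous family, which makes torsion irrelevant. For $p,y\in X$ let $\psi(p,y)$ be $\max(0,1-d(p,y))$ divided by its $L^2$-norm in the variable $p$. Put $\chi_p(x)=\psi(p,\rho(x))$. Volume comparison and the Lipschitz bound for $\rho$ give
\[
\int_X\chi_p(x)^2\,\dd p=1,\qquad\int_X|\nabla\chi_p(x)|^2\,\dd p\leq C(n,\kappa)\,e^{-2t(x)}.
\]
Since $t$ is bounded on $\supp f$, each $\chi_pf_0$ has compact support in $X$. The function $(p,x)\mapsto\ee(\chi_pf_0)(x)$ is invariant under the diagonal action of $\Gamma$. Using \eqref{eq:ims} with the sum replaced by an integral, we obtain
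\[
0\leq\int_M\FF(\chi_pf_0)\,\dd p=\int_M\int_X\ee(\chi_pf_0)(x)\,\dd p\,\dd x\leq\FF_\Gamma(f_0)+C(n,\kappa)\int_Me^{-2t}|f_0|^2.
\]
Combining the two estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lp}]
Take
\[
\ee(g)=\Big(1-\frac{c_0w}2\Big)|\nabla g|^2+\langle Vg,g\rangle-c_0\Big(\frac18e^{-t}\one_\Omega-4\cdot\one_{T_7}-(L+\ell)^2w\Big)|g|^2.
\]
Its coefficients are $\Gamma$-invariant, and $\FF\geq0$ by admissibility and Lemma \ref{lem:hardy}. Lemma \ref{lem:descent} yields
\[
Q_\Gamma(f)\geq\frac{c_0}2\int_Mw|\nabla f|^2+\int_M\Big(\big(\tfrac{c_0}8e^{-t}-C_2e^{-2t}\big)\one_\Omega-4\cdot\one_{T_7}-(L+\ell)^2w\Big)|f|^2.
\]
The coefficient of $\one_\Omega$ is non-negative for $t\geq t_0=\log(8C_2/c_0)$, and $\Omega\cap\{t\leq t_0\}\subset T_{t_0+1}$. So we may take $R=\max(7,t_0+1)$.
\end{proof}

\section{Non-spherical representations}

Now $X=G/K$ has rank one and maximal sectional curvature $-1$. Constants in this section depend only on $G$ and on the representation $\sigma$ fixed below.

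\subsection{Lowest $K$-types}

Let $G=NAK$ be an Iwasawa decomposition and $Z$ the centralizer of $A$ in $K$. Write $a_r=\exp(rY_0)$ with $Y_0$ a unit vector, so that $\mathfrak n=\mathfrak g_1\oplus\mathfrak g_2$ and $\Ad(a_r)=e^{jr}$ on $\mathfrak g_j$. Normalize the Casimir element $\mathcal C$ so that it acts as $\Delta$ on functions on $X$.

For $\sigma\in\widehat Z$ and $\nu\in\C$, let $I(\sigma,\nu)$ be the principal series, which is unitary for imaginary $\nu$. The Casimir acts on it by $c(\sigma)+\nu^2$, where $c(\sigma)+\ell^2$ is the value on $\sigma$ of the Casimir of $Z$. For $\operatorname{Re}\nu>0$ let $J(\sigma,\nu)$ be the Langlands quotient. We use three published results.

\begin{itemize}
\item[(F1)] \emph{The Plancherel theorem} (Harish-Chandra; see \cite[Chapter XIII]{Kn}). The space $L^2(G)$ decomposes into discrete series and the $I(\sigma,i\lambda)$, the latter with real-analytic densities $\mu_\sigma(\lambda)\geq0$. A given $K$-type occurs in only finitely many discrete series and for only finitely many $\sigma$.

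\item[(F2)] \emph{The unitary dual} \cite{KS,BB}. Every non-tempered irreducible unitary representation is some $J(\sigma,\nu)$, where $\nu>0$ is real, $\sigma$ is fixed by the Weyl group, and $\mu_\sigma(0)=0$.

\item[(F3)] \emph{Lowest $K$-types} \cite[Chapters 5 and 6]{Vo}. Let $\sigma$ be as in (F2) and let $\tau_\sigma$ be a lowest $K$-type of $I(\sigma,0)$. It occurs in $J(\sigma,\nu)$ for all $\nu>0$. If it occurs in a discrete series, or in $I(\sigma',0)$ with $\sigma'\neq\sigma$, then the Casimir eigenvalue of that representation is strictly less than $c(\sigma)$.
\end{itemize}

The last assertion is usually phrased with Vogan's lambda norm. Up to a fixed additive constant, the Casimir eigenvalue of each of these modules is the squared lambda norm of its lowest $K$-types. All its other $K$-types have larger lambda norm, and a lowest $K$-type determines the module.

Fix $\sigma$ as in (F2). Consider the homogeneous bundle over $X$ whose sections are $\Hom_K(\tau_\sigma,C^\infty(G))$, and on it the operator
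\[
H=c(\sigma)-\mathcal C=\nabla^*\nabla+\text{constant}.
\]
We view sections as maps $f:G\to\C^m$ with $f(gk)=\tau(k)^{-1}f(g)$, where $\tau$ is the dual of $\tau_\sigma$. Restriction to $NA\simeq X$ trivializes the bundle. The connection form is then $NA$-invariant, hence bounded.

\begin{prop}\label{prop:casimir}
The operator $H$ is admissible.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:rep} from Proposition \ref{prop:casimir}]
Decompose $L^2(\Gamma\backslash G)$ as a direct integral over $\widehat G$, and let $L^2_\sigma$ be the part carried by the $J(\sigma,\nu)$ with $\nu>0$. On $J(\sigma,\nu)$ the operator $H$ acts by $-\nu^2<0$. So $\Hom_K(\tau_\sigma,L^2_\sigma)$ lies in the negative spectral subspace of $H$ on $M$. By Theorem \ref{thm:general}, its dimension is at most $C\,\PP(\Gamma)$.

Every $J(\sigma,\nu)$ contains $\tau_\sigma$. Hence $L^2_\sigma$ is a direct sum of at most $C\,\PP(\Gamma)$ irreducible representations. By (F2), the spaces $L^2_\sigma$ exhaust the non-tempered part. Finally, by Frobenius reciprocity, the multiplicity of a given $K$-type in $J(\sigma,\nu)$ is at most the multiplicity of $\sigma$ in that $K$-type. So only finitely many $\sigma$ contribute to the sum in the theorem.
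\end{proof}

The rest of this section takes place on $X$ and proves Proposition \ref{prop:casimir}. Let $\infty\in\partial X$ be the point fixed by $NA$, and let $b(na_r)=-r$ be its Busemann function. Put $Dg=\dd g+\ell\,\dd b\otimes g$. The components of $D$ are the left-invariant operators $Y_0-\ell$ and $Y$, with $Y$ in an orthonormal basis of $\mathfrak n$. By Lemma \ref{lem:barta}, $E(g)=\|Dg\|^2$. We shall show that $D(H+\nu^2)^{-1}D^*$ stays bounded as $\nu\to0$, in the sense of \eqref{eq:riesz} below.

\subsection{A local estimate}

\begin{lem}\label{lem:local}
We have $H\geq0$, and $\|g\|^2_{H^1(B)}\leq C\,Q(g)$ for every unit ball $B$ and every test section $g$.
\end{lem}
\begin{proof}
By (F1) and (F3), there is $\Lambda_0>0$ such that only the representations $I(\sigma,i\lambda)$ contribute to the spectrum of $H$ in $(-\infty,\Lambda_0]$. On them $H=\lambda^2$. Thus $H\geq0$ and $\ker H=0$.

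By (F2), $\mu_\sigma(\lambda)=O(\lambda^2)$ near $0$. For $\Lambda\leq\Lambda_0$, the kernel of the projection $\one_{[0,\Lambda]}(H)$ has on the diagonal the trace
$C\int_0^{\sqrt\Lambda}\mu_\sigma(\lambda)\,\dd\lambda=O(\Lambda^{3/2})$.
So this projection has norm $O(\Lambda^{3/4})$ from $L^2$ to $L^\infty$. For $j\geq0$ let $g_j$ be the spectral component of $g$ in $(4^{-j-1}\Lambda_0,4^{-j}\Lambda_0]$. Then
\[
\|g_j\|_\infty\leq C2^{-3j/2}\|g_j\|_2\leq C2^{-j/2}Q(g)^{1/2}.
\]
The remaining component of $g$ has squared $L^2$-norm at most $Q(g)/\Lambda_0$. Summing, we get $\int_{2B}|g|^2\leq C\,Q(g)$.

Now choose $\chi_1^2+\chi_2^2=1$ with $\chi_1=1$ on $B$ and $\chi_1$ supported in $2B$. By \eqref{eq:ims} and $H\geq0$, we have $Q(\chi_1g)\leq Q(g)+C\int_{2B}|g|^2$. This bounds $\int_B|\nabla g|^2$.
\end{proof}

For $0<\nu\leq1$ put $R_\nu=(H+\nu^2)^{-1}$. All constants below are independent of $\nu$. We have
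\begin{equation}\label{eq:var}
\langle R_\nu\varphi,\varphi\rangle=\sup_{g\neq0}\frac{|\langle g,\varphi\rangle|^2}{Q(g)+\nu^2\|g\|^2}.
\end{equation}
Together with Lemma \ref{lem:local} and the Cauchy-Schwarz inequality, this gives
\begin{equation}\label{eq:near}
|\langle R_\nu h,h'\rangle|\leq C\|h\|\|h'\|,\qquad|\langle R_\nu D^*h,D^*h'\rangle|\leq C\|h\|\|h'\|
\end{equation}
for smooth $h,h'$ of the appropriate type, each supported in some unit ball.

Off the diagonal, the kernel $R_\nu(x,y)$ solves the elliptic equation $(H+\nu^2)u=0$ in $x$, and its adjoint does so in $y$. By \eqref{eq:near} and interior estimates, $|R_\nu(x,y)|\leq C$ for $d(x,y)\geq1$. By invariance, $R_\nu(x,y)=\RR(y^{-1}x)$ for $x,y\in NA$, where $\RR$ is a function on $G\setminus K$ with
\begin{equation}\label{eq:equiv}
\RR(k_1gk_2)=\tau(k_2)^{-1}\RR(g)\tau(k_1)^{-1}.
\end{equation}

\subsection{The resolvent at infinity}

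\begin{lem}\label{lem:ode}
There is $0<\alpha\leq\frac12$ such that $F(r)=\RR(a_{-r})$ satisfies, for $r\geq1$,
\[
|F(r)|\leq Ce^{-\ell r},\qquad|F'(r)+\ell F(r)|\leq Ce^{-\ell r}(\nu+e^{-\alpha r}).
\]
\end{lem}
\begin{proof}
Let $v(r)$ be the area of the sphere of radius $r$, and put $u=v^{1/2}F$. It takes values in the endomorphisms that commute with $Z$. The formula for the radial part of the Casimir \cite[Chapter VIII]{Kn} gives
\[
u''=(\Theta+\nu^2+\mathcal W(r))u,\qquad\|\mathcal W(r)\|\leq Ce^{-r}\quad(r\geq1).
\]
Here $\Theta$ is multiplication by $c(\sigma)-c(\sigma')$ on the isotypic part corresponding to $\sigma'\subset\tau_\sigma|_Z$. By (F3), $\Theta\geq0$.

Since $R_\nu$ is bounded on $L^2$, we have $u\in L^2(1,\infty)$. Then $u''\in L^2(1,\infty)$ as well, so $u$ and $u'$ are bounded for each fixed $\nu$. Put $U=(\Theta+\nu^2)^{1/2}>0$ and $z=u'+Uu$. Then $z'=Uz+\mathcal Wu$, and therefore
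\[
z(r)=-\int_r^\infty e^{-(s-r)U}\mathcal W(s)u(s)\,\dd s,\qquad u(r)=e^{-(r-r_0)U}u(r_0)+\int_{r_0}^re^{-(r-s)U}z(s)\,\dd s
\]
for $r\geq r_0\geq1$. It follows that
\[
\sup_{r\geq r_0}|u|\leq|u(r_0)|+Ce^{-r_0}\sup_{r\geq r_0}|u|.
\]
Fix $r_0$ with $Ce^{-r_0}\leq\frac12$. As $|F|\leq C$, we obtain $|u|\leq C$ on $[1,\infty)$, and then $|z(r)|\leq Ce^{-r}$.

Choose $0<\alpha\leq\frac12$ with $\alpha^2$ below every positive eigenvalue of $\Theta$. Then $\|Ue^{-sU}\|\leq\nu+Ce^{-\alpha s}$ for $s\geq0$. The formula for $u$ gives $|Uu(r)|\leq C(\nu+e^{-\alpha r})$, and the same bound follows for $u'=z-Uu$. We conclude using $v\asymp e^{2\ell r}$ and $v'/v=2\ell+O(e^{-2r})$.
\end{proof}

Off the diagonal, the kernel $k_\nu(x,y)$ of $DR_\nu D^*$ is obtained by applying $D$ to $R_\nu(x,y)$ in both variables.

\begin{lem}\label{lem:kernel}
For $r=d(x,y)\geq3$ we have $|k_\nu(x,y)|\leq Ce^{-\ell r}(\nu+e^{-\alpha r})$.
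\end{lem}
\begin{proof}
By Lemma \ref{lem:ode}, \eqref{eq:equiv} and interior estimates, all first left and right derivatives of $\RR$ at $a_{-r}$ are $O(e^{-\ell r})$ for $r\geq2$. The components of $D\RR$ at $a_{-r}$ are smaller. First, $(Y_0-\ell)\RR(a_{-r})=-(F'+\ell F)(r)$. Second, for $Y\in\mathfrak g_j$ we have
\[
a_{-r}\exp(sY)=\exp(se^{-jr}Y)\,a_{-r},
\]
so $Y\RR(a_{-r})=O(e^{-(\ell+1)r})$.

In general, write $y^{-1}x=k_1a_{-r}k_2$. Let $\theta$ be the angle at $x$ between $y$ and $\infty$. It is the angle between $\Ad(k_2^{-1})Y_0$ and $Y_0$. The unit sphere of $T_oX$ is $K/Z$, so we may choose $k_2$ with $\|\Ad(k_2)-1\|\leq C\theta$. By \eqref{eq:equiv},
\[
Y\RR(k_1a_{-r}k_2)=\tau(k_2)^{-1}\big((\Ad(k_2)Y)\RR\big)(a_{-r})\,\tau(k_1)^{-1}\qquad(Y\in\mathfrak g).
\]
Hence $|D_xR_\nu(x,y)|\leq Ce^{-\ell r}(\nu+e^{-\alpha r}+\theta)$ for $r\geq2$. Comparison with the hyperbolic plane gives
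\[
\sin^2(\theta/2)\leq\frac{e^{b(y)-b(x)}}{2\sinh r}.
\]
Since $\alpha\leq\frac12$, we conclude that
\begin{equation}\label{eq:one}
|D_xR_\nu(x,y)|\leq Ce^{-\ell r}(\nu+e^{-\alpha r})\qquad\text{if }r\geq2\text{ and }b(y)\leq b(x)+1.
\end{equation}

Now let $r\geq3$. As $k_\nu(y,x)=k_\nu(x,y)^*$, we may assume that $b(y)\leq b(x)$. Then \eqref{eq:one} holds for all points $y'$ of the unit ball around $y$. The adjoint of $D_xR_\nu(x,y')$ solves $(H+\nu^2)u=0$ in $y'$. Interior estimates therefore give the same bound for its first derivatives at $y$, and so for $k_\nu(x,y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:casimir}]
The kernel $e^{-(\ell+\alpha)d(x,y)}$ defines a bounded operator on $L^2(X)$. This is Schur's test with the function $e^{-\ell b}$: by Harish-Chandra's estimate, its mean over the sphere of radius $r$ around $x$ is at most $C(1+r)e^{-\ell r}e^{-\ell b(x)}$.

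Let $h$ be a smooth compactly supported $\C^m$-valued one-form. Write $h=\sum h_j$ using a partition of unity subordinate to the unit balls around a maximal $\frac12$-separated set. In $\langle R_\nu D^*h,D^*h\rangle$, the pairs of balls whose centres are at distance at most $5$ contribute at most $C\|h\|^2$, by \eqref{eq:near}. By Lemma \ref{lem:kernel}, the other pairs contribute at most
\[
C\iint e^{-\ell d(x,y)}\big(\nu+e^{-\alpha d(x,y)}\big)|h(x)||h(y)|\,\dd x\,\dd y\leq C\nu\|h\|_{L^1}^2+C\|h\|^2.
\]
Thus
\begin{equation}\label{eq:riesz}
\limsup_{\nu\to0}\,\langle R_\nu D^*h,D^*h\rangle\leq C\|h\|^2.
\end{equation}
By \eqref{eq:var}, $|\langle Dg,h\rangle|^2\leq C\,Q(g)\|h\|^2$ for every test section $g$. Taking the supremum over $h$ gives $E(g)=\|Dg\|^2\leq C\,Q(g)$.
\end{proof}

\section{Optimality}

\subsection{Linear growth and torsion}\label{sec:linear}

For symmetric $X$, the critical interval contains an eigenvalue as soon as the critical exponent of $\Gamma$ exceeds $\ell$ (Elstrodt, Patterson, Sullivan; see \cite{Co}).

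\begin{prop}
Every rank one symmetric space has convex cocompact quotient manifolds $M_k$ such that $\vol C_1(M_k)\to\infty$ and $M_k$ has at least $c\vol C_1(M_k)$ eigenvalues in $(-\ell^2,0]$, with $c>0$ independent of $k$.
\end{prop}
\begin{proof}
We first find a torsion-free convex cocompact group $\Gamma$ that surjects onto $\Z$ and has critical exponent greater than $\ell$. In the real and complex cases, take a cocompact lattice with positive first Betti number \cite{Mi1,Ka}. For $X=\HH^p_{\HH}$ with $p\geq2$, or $X=\HH^2_{\mathbb O}$, take a torsion-free $\Gamma_0$ acting cocompactly on a totally geodesic $\HH^{p-1}_{\HH}$, or $\HH^1_{\mathbb O}$ respectively. Its exponent is $4p-2>2p+1=\ell$, or $14>11=\ell$. Let $\Gamma=\Gamma_0*\Z$ be a Klein combination with a loxodromic element.

The infinite cyclic cover of $M=\Gamma\backslash X$ carries a test function of negative energy, by the argument of Lemma \ref{lem:amen}. For some $k_0$, its support is disjoint from its translates by all $j$ with $|j|\geq k_0$. The cyclic cover $M_k$ of degree $k$ thus carries $\lfloor k/k_0\rfloor$ functions of negative energy with disjoint supports, while $\vol C_1(M_k)=k\vol C_1(M)$.
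\end{proof}

To see the role of torsion, let $X=\HH^n_\R$ with $n\geq6$. Let $\Gamma_0$ be a torsion-free cocompact lattice of a totally geodesic $\HH^{n-2}_\R$, and let $\Z/q$ act by rotations around this subspace. The group $\Gamma_0\times\Z/q$ has exponent $n-3>\ell$, so there is a small eigenvalue for every $q$. But $\vol C_1(M)$ is proportional to $1/q$. Thus the factor $q$ coming from \eqref{eq:vol} cannot be replaced by $o(q)$.

\subsection{Variable curvature}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $\Sigma$ be a closed hyperbolic manifold of dimension $k=n-1\geq3$. We take $M=\R\times\Sigma$ with a metric $\dd t^2+w(t)^2g_\Sigma$, where $w$ is even. Put $a=w'/w$. The sectional curvatures lie between $-(a'+a^2)$ and $-(a^2+w^{-2})$.

\emph{The metric.} Fix a small $\delta>0$. Choose a smooth even function $s$ with $|s|\leq\log3$ and $|s'|,|s''|\leq\delta$, such that $s=0$ on $[0,1/\delta]$ and
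\[
s=(-1)^{j+1}\log3\quad\text{on }[\,j!+C_\delta,(j+1)!\,]
\]
for all large $j$. Define
\[
z=e^s\tanh t,\qquad ka_0=z+\frac{1-z'}z,\qquad w_0=\exp\int_0^ta_0.
\]
For $|t|\leq1/\delta$ we have $a_0=\frac2k\tanh t$. For $t\geq1/\delta$ we have $ka_0=2\cosh s+O(\delta)$ and $a_0'=O(\delta)$. So, for small $\delta$, the function $a_0'+a_0^2$ lies between two positive constants, and $w_0\geq1$ grows exponentially. For a small $\epsilon>0$ put
\[
a=a_0-\epsilon zw_0^{-2},\qquad w=\exp\int_0^ta .
\]
Then $w\leq w_0$, the ratio $w/w_0$ is bounded below, and the curvature of $M$ is negatively pinched. The compact hypersurface $\{0\}\times\Sigma$ is totally geodesic, so $M$ is convex cocompact.

\emph{The universal cover.} The function $\varphi=\exp(-\int_0^tz)$ satisfies
\begin{equation}\label{eq:phi}
-\Delta\varphi=(z'-z^2+kaz)\varphi=(1-k\epsilon z^2w_0^{-2})\varphi .
\end{equation}
Let $\psi>0$ on $\HH^k_\R$ satisfy $-\Delta\psi=\mu\psi$, with $\mu=(k-1)^2/4$. On $X=\R\times\HH^k_\R$ we get
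\[
-\Delta(\varphi\psi)=(1-k\epsilon z^2w_0^{-2}+\mu w^{-2})\varphi\psi\geq\varphi\psi,
\]
provided that $9k\epsilon\leq\mu$. By Barta's inequality, $\lambda_0(X)\geq1$.

\emph{Test functions.} Put $p=\varphi^2w^k$. For $f=\varphi u$ with $u=u(t)$ of compact support, \eqref{eq:phi} gives
\begin{equation}\label{eq:test}
\int_M(|\nabla f|^2-f^2)=\vol(\Sigma)\int_\R p\,\big(u'^2-k\epsilon z^2w_0^{-2}u^2\big)\,\dd t.
\end{equation}
The derivative $(\log p)'=ka-2z$ is bounded. On the interval $[\,j!+C_\delta,(j+1)!\,]$ we have $ka_0=\frac{10}3+o(1)$ and $(\log p)'=(-1)^j\frac83+o(1)$ as $j\to\infty$.

For large even $j$, put $t_j=(j+1)!$. Let $u_j$ be the piecewise linear function that is supported in $[\,j!,(j+2)!\,]$ and equals $1$ on $[\,j!+1,(j+2)!-1\,]$. We have $\log p=o(t_j)$ near $j!$, and $p\leq1$ near $(j+2)!$. So $\int p\,u_j'^2\leq e^{o(t_j)}$. On the other hand, on $[t_j-1,t_j]$,
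\[
p\,z^2w_0^{-2}=\exp\Big(\Big(\frac83-\frac{20}{3k}+o(1)\Big)t_j\Big),\qquad\frac83-\frac{20}{3k}\geq\frac49 .
\]
Hence \eqref{eq:test} is negative for $u=u_j$ and all large even $j$. The supports of these functions have disjoint interiors, so the spectral projection of $\Delta$ for $(-1,0]$ has infinite rank. By \cite[Theorem A]{BP2}, the spectrum in $(-\lambda_0(X),0]$ consists of isolated eigenvalues of finite multiplicity. There are therefore infinitely many of them. Rescaling the metric brings the curvature below $-1$.
\end{proof}

\end{document}
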